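\documentclass[12pt]{amsart}

\usepackage{amsfonts,amssymb}
\usepackage{hyperref}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\GG}{\mathbb G}
\newcommand{\KK}{\mathbb K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\makeatletter
\newcommand{\runinsections}{%
  \renewcommand{\@secnumfont}{\bfseries}%
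  \renewcommand\section{\@startsection{section}{2}%
    \z@{.5\linespacing\@plus.7\linespacing}{-.5em}{\normalfont\bfseries}}}
\let\plainsection\section
\makeatother

\begin{document}

\title[$B$-root subgroups in arbitrary complexity]
{On $B$-root subgroups on affine varieties of arbitrary complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a normal affine variety acted on by a connected reductive group $G$ with a Borel subgroup $B = TU$.
For every weight, we determine all $B$-normalized additive one-parameter actions on $X$ that fix the $B$-invariant rational functions.
If $X$ is $\QQ$-factorial with rational singularities, we also determine the remaining actions in terms of $T$-normalized actions on $X/\!\!/U$; an example shows that this description fails for general normal~$X$.
As applications, we prove that every central $G$-stable prime divisor is moved by such an action and, for spherical~$X$, replace the sufficient conditions of Avdeev and Zhgoon by necessary and sufficient ones.
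\end{abstract}

\maketitle
\runinsections

\section{}

Let $G$ be a connected reductive algebraic group over an algebraically closed field $\KK$ of characteristic zero, $B \subset G$ a Borel subgroup with maximal torus $T$ and unipotent radical~$U$, and $X$ a normal irreducible affine $G$-variety.
Put $A = \KK[X]$.
A \textit{$B$-root subgroup} on $X$ is a one-parameter additive subgroup of $\Aut(X)$ normalized by~$B$; see~\cite{AA}.
These subgroups correspond to the nonzero $B$-semiinvariant locally nilpotent derivations (LNDs) of~$A$, taken up to scalars.
Such an LND is \textit{vertical} if it annihilates~$A^U$ and \textit{of fiber type} if it annihilates~$\KK(X)^B$.
On a spherical variety all of them are of fiber type.

For $G = T$, the LNDs of fiber type were classified by Liendo~\cite{Li}.
For spherical~$X$, Avdeev and Zhgoon described the $B$-semiinvariant LNDs on a certain open subset and proved that they extend to $X$ once their weight satisfies inequalities with unspecified constants \cite[Thms.~3,~4]{AZ1}.
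For horospherical~$X$, the weights of nonvertical LNDs were found in~\cite{AA}, while for vertical ones \cite{AZ2} gives necessary conditions and sufficient conditions with a gap between them.
Additive actions connecting orbits in the regular locus of a spherical variety were constructed in~\cite{Sh, AZ3, TZ}.

In this paper $X$ need not be spherical, and the criteria are exact.
Theorems~\ref{thm_vert} and~\ref{thm_hor} describe all LNDs of fiber type.
Theorem~\ref{thm_gen} describes the others under a hypothesis on the singularities of~$X$, and Proposition~\ref{prop_example} shows that some such hypothesis is needed.
We begin by reducing everything to a question on vector fields.

\begin{lemma} \label{lem_LND}
A $U$-invariant derivation $\partial$ of $A$ that is locally nilpotent on $A^U$ is locally nilpotent on~$A$.
\end{lemma}

\begin{proof}
If $W \subset A$ is a nonzero finite-dimensional $U$-submodule, then some $\partial^n$ kills $W^U \ne 0$.
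So $\partial^n W$ is a $U$-submodule of smaller dimension, and induction applies.
\end{proof}

\section{}

We may assume that $G$ is the product of a torus and a simply connected semisimple group.
Let $\Delta \supset \Pi$ be the sets of roots and simple roots, and write $\gamma \ge \beta$ if $\gamma - \beta \in \NN\Pi$, where $\NN = \ZZ_{\ge 0}$.
Fix root vectors $e_\beta \in \mathfrak g$ and $\mathfrak{sl}_2$-triples $(e_\alpha, h_\alpha, y_\alpha)$, $\alpha \in \Pi$, and put $\lambda_\alpha = \lambda(h_\alpha)$.
Elements of $\mathfrak g$ are regarded as vector fields on $X$ and act on vector fields by the bracket.

Let $\cR_\lambda \subset \KK(X)$ be the space of $B$-semiinvariants of weight~$\lambda$, let $M = \{\lambda \mid \cR_\lambda \ne 0\}$, and put $\cR = \bigoplus_{\lambda \in M} \cR_\lambda$.
This graded algebra is obtained from $A^U$ by inverting all nonzero homogeneous elements.

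Let $\cD^B$ be the (possibly infinite) set of $B$-stable prime divisors in~$X$.
A root $\alpha \in \Pi$ \textit{moves} $D \in \cD^B$ if $D$ is not stable under the minimal parabolic subgroup~$P_\alpha$; let $\cD(\alpha)$ be the set of such~$D$.
Write $\Pi = \Pi^0 \sqcup \Pi^1 \sqcup \Pi^2$ according as $\cD(\alpha)$ has no elements, one element, or at least two.
We call $D$ \textit{rigid} if $\cD(\alpha) = \{D\}$ for some~$\alpha$.
For spherical~$X$, the rigid divisors are the colors of types $(U)$ and~$(N)$.

\begin{lemma} \label{lem_reg}
A nonzero $B$-semiinvariant rational section $s$ of weight $\lambda$ of a $G$-linearized vector bundle on $X^{\reg}$ has no poles along the divisors in $\cD(\alpha)$ if and only if $\lambda_\alpha \ge 0$ and $y_\alpha^{\lambda_\alpha+1}s = 0$.
\end{lemma}

\begin{proof}
If there are no such poles, then $s$ is regular on a $P_\alpha$-stable open set and so is a highest weight vector in a rational $P_\alpha$-module.
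Conversely, $y_\alpha$ is not tangent to any $D \in \cD(\alpha)$, so it raises the order of every pole along~$D$ by one.
\end{proof}

For $D \in \cD^B$, linearize the line bundle $\mathcal O(D)$ on~$X^{\reg}$.
Its canonical section $s_D$ is $B$-semiinvariant; let $m_\alpha(D) \ge 0$ be the value of its weight at~$h_\alpha$.
Then $m_\alpha(D) > 0$ exactly for $D \in \cD(\alpha)$, and
\begin{equation} \label{eq_weight}
\lambda_\alpha = \sum_{D \in \cD(\alpha)} m_\alpha(D) \ord_D(r) \quad \text{for all } r \in \cR_\lambda \setminus \{0\}.
\end{equation}
In particular, $M \perp \Pi^0$.
We call $\lambda \in M$ \textit{strictly dominant} if $\lambda_\alpha > 0$ for all $\alpha \notin \Pi^0$.
By~\eqref{eq_weight}, such weights occur in~$A^U$.

\begin{lemma} \label{lem_w}
For distinct $D, D' \in \cD(\alpha)$, the function
\[
w = \frac{y_\alpha s_D}{m_\alpha(D)s_D} - \frac{y_\alpha s_{D'}}{m_\alpha(D')s_{D'}}
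\]
lies in $\cR_{-\alpha}$ and has polar divisor $D + D'$.
Consequently, $\alpha \in M$, the divisor $D$ is not rigid, and $m_\alpha(D) = m_\alpha(D') = 1$ if $\cD(\alpha) = \{D, D'\}$.
\end{lemma}

\begin{proof}
Both fractions have $T$-weight $-\alpha$, are sent to $1$ by~$e_\alpha$, and are killed by the other simple root vectors.
Their polar divisors are $D$ and~$D'$.
If $\cD(\alpha') = \{D\}$, then $\alpha' \ne \alpha$ and \eqref{eq_weight} gives $-\alpha(h_{\alpha'}) < 0$, which is impossible.
The last claim also follows from~\eqref{eq_weight}.
\end{proof}

\section{} \label{S_charts}

For a finite set $\cF \subset \cD^B$, let $\Pi_\cF$ consist of the simple roots that move no member of~$\cF$, and let $L_\cF U_\cF \supset B$ be the corresponding parabolic subgroup, with Levi subgroup $L_\cF \supset T$ and unipotent radical~$U_\cF$.
Put $X_\cF = X^{\reg} \setminus \bigcup_{D \in \cF} D$.
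The local structure theorem (\cite[Thm.~2.3]{Kn}, see also~\cite{BLV}) provides a closed $L_\cF$-stable subvariety $Z_\cF \subset X_\cF$ such that the action map $U_\cF \times Z_\cF \to X_\cF$ is an isomorphism.
Moreover, the subalgebra $\KK[U_\cF] \subset \KK[X_\cF]$ is generated by the functions $xs/s$, where $x \in \mathfrak g$ and $s = \prod_{D \in \cF} s_D$.

Let $P = LP_u$ be the parabolic subgroup corresponding to~$\Pi^0$, and let $\Delta_L$, $\Delta_u$ be the sets of roots of $L$, $P_u$.
A \textit{chart} is an open subset $P_uZ \simeq P_u \times Z$ of~$X^{\reg}$, where $Z$ is an $L$-stable subvariety.
As $Z$ is quasi-affine and $M \perp \Pi^0$, the derived subgroup of $L$ acts trivially on~$Z$, and $\KK[Z] \subset \cR$.
The set $X_\cF$ is a chart whenever $\Pi_\cF = \Pi^0$.
Hence every nonrigid divisor meets a chart, and two distinct nonrigid divisors $D, D'$ meet a common chart unless $\cD(\alpha) = \{D, D'\}$ for some~$\alpha$.

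If $f \in A^U$ has strictly dominant weight, then $X_f^{\reg}$ is a chart.
Every $G$-stable $D \in \cD^B$ meets a chart of this kind.
Indeed, take $\cF \not\ni D$ with $\Pi_\cF = \Pi^0$.
The sections of $\mathcal O(-\sum_{E \in \cF} E)$ vanishing on $D$ form a proper $G$-submodule, so there is a highest weight vector $s'$ outside it, and $f = s'\prod_{E \in \cF} s_E$ will do.

Let $\cV_\mu$ be the space of $B$-semiinvariant rational vector fields of weight~$\mu$.
Let $\Omega \subset \Delta_u$ be the set of highest weights of the $L$-module $\mathfrak p_u$, and put $\Omega_\mu = \Omega \cap (\mu + M)$.
Given a chart, let $\delta_\beta$ be the $P_u$-invariant field that agrees with $e_\beta$ along~$Z$.
Restricting to $Z$ as in \cite[Thm.~3]{AZ1}, we see that every $\xi \in \cV_\mu$ is uniquely written as
\begin{equation} \label{eq_field}
\xi = \eta + \sum_{\beta \in \Omega_\mu} c_\beta \delta_\beta, \qquad c_\beta \in \cR_{\mu - \beta},
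\end{equation}
where $\eta = \xi|_\cR$ is a derivation of $\cR$ of degree~$\mu$, extended by zero to~$\KK[P_u]$.
The field $\xi$ is regular along a divisor meeting the chart if and only if $\eta$ and all $c_\beta$ are.

An \textit{upper set} is a subset $J \subset \NN\Pi \setminus \{0\}$ with $J + \NN\Pi \subset J$.
Let $\mathfrak u_J$ be the $B$-stable span of the $e_\beta$ with $\beta \in J$, and put $\cV_\mu(J) = \cV_\mu \cap \KK(X)\mathfrak u_J$.
In every chart, $\cV_\mu(J)$ is given by $\eta = 0$ and $c_\beta = 0$ for $\beta \notin J$.
If $\xi \in \cV_\mu(J)$ and $\beta \in \Omega$ is minimal in~$J$, then $\xi - c_\beta e_\beta \in \KK(X)\mathfrak u_{J \setminus \{\beta\}}$, so \emph{$c_\beta$ does not depend on the chart}.
If moreover $c_\beta \ne 0$, we call $c_\beta\delta_\beta$ a \textit{leading term} of~$\xi$.

The algebra $\KK[P_u] \otimes \cR$ is the localization of $A$ at the nonzero homogeneous elements of~$A^U$.
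We grade it by the second factor; \textit{degrees} of fields refer to this grading.
Thus the terms of~\eqref{eq_field} have degrees $\mu$ and $\mu - \beta$.
The chart is also a $P$-stable open subset of the horospherical variety $G \times_{P^-} Z$, where $P^-$ is opposite to $P$ and acts on $Z$ through~$L$.
This gives a second action $x \mapsto x^0$ of~$\mathfrak g$, by fields of degree~$0$, which agrees with the first on~$\mathfrak p$.
Let $\mathcal U^-$ be the subalgebra of the enveloping algebra generated by the~$y_\alpha$.

\begin{lemma} \label{lem_top}
Let $u \in \mathcal U^-$.

\textup{(a)} Suppose that all degrees of a field $\xi$ lie in $\mu - J$ and that $\gamma$ is minimal in the upper set~$J$.
Then all degrees of $u\xi$ lie in $\mu - J$, and its component of degree $\mu - \gamma$ is obtained by applying $u^0$ to that of~$\xi$.

\textup{(b)} For $c \in \cR$ and $\beta \in \Omega$, the fields $u^0(c\delta_\beta)$ and $c\,(ue_\beta)^0$ agree along~$Z$.
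\end{lemma}

\begin{proof}
The fields $y_\alpha$ and $y^0_\alpha$ have the same brackets with the simple root vectors.
Hence $y_\alpha - y_\alpha^0 \in \cV_{-\alpha}$, and by~\eqref{eq_field} all its degrees are $\le -\alpha$.
This gives~(a).
Since $y_\alpha^0$ vanishes along~$Z$, the bracket with it acts $\KK(Z)$-linearly on restrictions of fields to~$Z$, which gives~(b).
\end{proof}

\section{}

The derivations of $A$ form a rational $G$-module, so only dominant weights are of interest.
From now on $\mu$ is a dominant weight.
Put
\[
\Pi_\mu = \{\alpha \in \Pi \mid \mu_\alpha = 0\}, \qquad a_\alpha = \mu_\alpha + 1, \qquad d_\alpha = y_\alpha^{a_\alpha}.
\]
Both $d_\alpha$ and $d_\alpha^0$ map $\cV_\mu$ to $\cV_{\mu - a_\alpha\alpha}$.
These operators and the relations between them used below are those of the Bernstein--Gelfand--Gelfand resolution~\cite{BGG}.

\begin{definition}
A root $\alpha \in \Pi$ \textit{obstructs} $\beta \in \Omega_\mu$ if $\beta - a_\alpha\alpha \in \Delta_u \cup \{0\}$.
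A root $\beta \in \Omega_\mu$ is \textit{admissible} if no simple root obstructs it.
\end{definition}

For $\alpha \in \Pi^0$ we have $\beta_\alpha = \mu_\alpha$, so $d_\alpha e_\beta = 0$ and $\alpha$ does not obstruct~$\beta$.
By Lemma~\ref{lem_top}(b), $\alpha$ obstructs $\beta$ if and only if $d^0_\alpha(c\delta_\beta) \ne 0$ for $0 \ne c \in \cR_{\mu-\beta}$.

\begin{lemma} \label{lem_roots}
Let $\beta \in \Omega_\mu$ and $\lambda = \mu - \beta$.

\textup{(a)} If $\beta \in \NN\Pi_\mu$, then $\beta$ is not admissible.

\textup{(b)} One has $d_\alpha e_\beta = 0$ if and only if $\lambda_\alpha \ge 0$ and $e_\alpha^{\lambda_\alpha+1}e_\beta = 0$.
If $d_\alpha e_\beta \ne 0$ but $\alpha$ does not obstruct~$\beta$, then either $\beta = \alpha$ and $\lambda_\alpha = -1$, or $\beta - a_\alpha\alpha \in \Delta_L$ and $\alpha \in \Pi^1$.

\textup{(c)} If $\beta \notin \NN\Pi_\mu$ is obstructed by distinct roots $\alpha, \alpha'$, then there is $u \in \mathcal U^- d_\alpha \cap \mathcal U^- d_{\alpha'}$ with $0 \ne ue_\beta \in \mathfrak p_u$.
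\end{lemma}

\begin{proof}
(a) Take $\alpha \in \Pi_\mu$ with $\beta_\alpha > 0$; then $\kappa = \beta - \alpha$ is zero or a positive root.
If $\kappa \in \Delta_L$, then $(\beta, \kappa) = (\mu, \kappa) = 0$, so $\beta + \kappa$ is a root along with $\beta - \kappa$.
This contradicts $\beta \in \Omega$.
Thus $\alpha$ obstructs~$\beta$.

(b) The first claim is $\mathfrak{sl}_2$-theory.
In the second, $\beta - a_\alpha\alpha$ equals $-\alpha$ or lies in~$\Delta_L$.
In the latter case $\alpha \not\perp \Pi^0$, so $\alpha \notin \Pi^2$ by Lemma~\ref{lem_w}.

(c) Put $a = a_\alpha$, $a' = a_{\alpha'}$, $b = a' - a\,\alpha(h_{\alpha'})$, and $u = y_{\alpha'}^b d_\alpha$.
The Serre relations give $(\ad y_{\alpha'})^{b-a'+1}d_\alpha = 0$, whence $u \in \mathcal U^- d_{\alpha'}$.
If $\alpha \perp \alpha'$, then the two $\mathfrak{sl}_2$-triples commute, so $ue_\beta \ne 0$.

Let $\alpha \not\perp \alpha'$.
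Assume that $\beta + \alpha$ and $\beta + \alpha'$ are both roots.
So are $\beta - \alpha$ and $\beta - \alpha'$, hence $\alpha, \alpha'$ are short roots of a doubly laced component, and $\beta$ is short and orthogonal to both.
Then the Cartan number of $\beta + \alpha$ and $\beta - \alpha'$ is~$3/2$, which is absurd.
So, after relabeling, $\beta + \alpha' \notin \Delta$.
Then $\beta_{\alpha'} \ge a'$ and $(\beta - a\alpha)_{\alpha'} \ge b$, so again $ue_\beta \ne 0$.
Note that here $b \ge a + a'$.

It remains to see that $\kappa = \beta - a\alpha - b\alpha'$ lies in~$\Delta_u$.
If $\kappa$ is not a positive root, then $\beta = a\alpha + \alpha'$ and $a + a' \le b \le 2$, so $\beta \in \NN\Pi_\mu$, which is excluded.
Let $\kappa \in \Delta_L$.
As $\kappa + \alpha'$ is a root and $\kappa - \alpha'$ is not, $\langle \kappa^\vee, \alpha' \rangle \le -1$.
Further, $\langle \kappa^\vee, \alpha \rangle \le 0$, and by symmetry this is strict if $\alpha \perp \alpha'$.
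In both cases
\[
0 \le \langle \kappa^\vee, \mu \rangle = \langle \kappa^\vee, \beta \rangle \le 2 - a - a'.
\]
Hence $\mu$ is orthogonal to $\alpha, \alpha', \kappa$, and once more $\beta \in \NN\Pi_\mu$.
\end{proof}

\section{}

Our basic supply of fields with few poles comes from tensor products.

\begin{lemma} \label{lem_PRV}
Let $x = e_\beta$ with $\beta \in \Omega_\mu$, or let $x \in \mathfrak t$ and $\beta = 0$.
Suppose that $c \in \cR_{\mu - \beta}$ has no poles outside a finite set $\cF \subset \cD^B$ and that $d_\alpha x = 0$ for all $\alpha \in \Pi_\cF$.
Then some $\xi \in \cV_\mu$ without poles outside $\cF$ satisfies $\xi - cx \in \KK(X)\mathfrak u_J$, where $J = \{\gamma \mid \gamma > \beta\}$.
\end{lemma}

\begin{proof}
We may assume $c \ne 0$.
Put $s = \prod_{D \in \cF} s_D^N$ with $N \gg 0$.
Then $cs$ is a regular section generating a simple $G$-module~$W$, whose highest weight $\nu$ satisfies $e_\alpha^{\nu_\alpha+1}x = 0$ for all $\alpha \in \Pi$.
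By~\cite{PRV}, this is exactly the condition for $W \otimes \mathfrak g$ to contain a highest weight vector $cs \otimes x + \sum s_i \otimes x_i$ with all $s_i$ of weights~$< \nu$.
Take $\xi = cx + \sum (s_i/s)x_i$.
\end{proof}

\begin{proposition} \label{prop_rigid}
Let $E$ be a rigid divisor and $I$ the set of simple roots moving it.

\textup{(a)} If no root in $I$ obstructs $\beta \in \Omega_\mu$, then for each nonzero $c \in \cR_{\mu-\beta}$ there is a field in $\cV_\mu$, regular along~$E$, whose only leading term is~$c\delta_\beta$.

\textup{(b)} If $\mu \in M$ and $I \cap \Pi_\mu = \varnothing$, then every derivation $\eta$ of $\cR$ of degree $\mu$ extends to a field in $\cV_\mu$ regular along~$E$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem_w}, $\cD(\alpha) = \{E\}$ for all $\alpha \in I$.
Choose $\cF \not\ni E$ with $\Pi_\cF = \Pi^0 \cup I$; adding to $\cF$ divisors other than $E$ does not change~$\Pi_\cF$.
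Put $L_1 = L_\cF$ and $Z_1 = Z_\cF$.
Applying the local structure theorem to the $L_1$-variety~$Z_1$, we get a chart with $Z \subset Z_1$, which we use below.

(a) Put $\lambda = \mu - \beta$.
If $d_\alpha e_\beta = 0$ for all $\alpha \in I$, then $c$ is regular along $E$ by~\eqref{eq_weight}, and Lemma~\ref{lem_PRV} applies.
Otherwise fix $\alpha \in I$ with $d_\alpha e_\beta \ne 0$ and put $\xi = c\delta_\beta$.
By Lemma~\ref{lem_reg}, it suffices to show that $d_\alpha\xi = 0$.
In both cases of Lemma~\ref{lem_roots}(b), $\beta$ is a root of~$L_1$, so $\xi$ and $d_\alpha\xi$ are tangent to~$Z_1$.

Case 1: $\beta = \alpha$, $\lambda_\alpha = -1$, $a_\alpha = 2$.
Here $\alpha \perp \Pi^0$ and $\ord_E(c) = -1$.
Any other $\alpha' \in I$ would have $\mu_{\alpha'} < 0$, so $I = \{\alpha\}$.
The field $\KK(Z_1)$ is generated by $z = 1/c$, $z' = y_\alpha z$, and the spaces $\cR_\nu$ with $\nu_\alpha = 0$.
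By Lemma~\ref{lem_reg}, $y_\alpha$ kills all these generators except~$z$.
On $Z_1$ we have $\xi = z^{-1}e_\alpha$, which sends $z'$ to $1$ and kills the other generators.
So $[y_\alpha, [y_\alpha, \xi]]$ vanishes on~$Z_1$ and, being $U$-invariant, everywhere.

Case 2: $\kappa = \beta - a_\alpha\alpha \in \Delta_L$.
The weight $\lambda + \kappa$ of $d_\alpha\xi$ is not in~$M$.
So, if $d_\alpha\xi \ne 0$, it involves some $\delta_{\beta'}$, where $\beta' \in \Omega$ is a root of $L_1$ and $\sigma = \beta' - \kappa \in M$.
Then $\sigma \perp \kappa$, so $\sigma - \kappa$ is a root along with $\sigma + \kappa$, and hence so is~$\sigma$.
As $|\beta'|^2 = |\sigma|^2 + |\kappa|^2$, both $\sigma$ and $\kappa$ are short roots in a component of the root system of $L_1$ having two root lengths.
By~\eqref{eq_weight}, one of $\pm\sigma$ is dominant for $L_1$ and orthogonal to no root in~$I$.
The dominant short root is orthogonal to all simple roots but one, so $I = \{\alpha\}$.
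Now $\kappa$ is the lower end of the $\alpha$-string through~$\beta$.
If $\beta + \alpha \notin \Delta$, then $\beta$ is the highest root of the component and $\kappa$ is its reflection in~$\alpha$.
If $\beta + \alpha \in \Delta$, then $\kappa_\alpha \le -2$.
Either way $\kappa$ is long, a contradiction.

(b) Put $k = \cR_0$ and write $\eta = \varphi\eta_0$ with $0 \ne \varphi \in \cR_\mu$.
By~\eqref{eq_weight}, $\varphi$ is regular along~$E$, and $L_1$ acts trivially on~$k$.
It suffices to extend $\eta_0|_k$ to an $L_1$-invariant derivation $\xi_0$ of~$\KK(Z_1)$.
Indeed, after extension by zero to~$\KK[U_\cF]$, the field $\xi_0$ is regular along $E$ by Lemma~\ref{lem_reg}.
On~$\cR$, the derivation $\eta_0 - \xi_0$ is $k$-linear of degree~$0$, so it equals $\sum r_ix_i$ with $r_i \in k$ and $x_i \in \mathfrak t$ annihilated by~$\Pi^0$.
Lemma~\ref{lem_PRV} applies to each $\varphi r_ix_i$.

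Fix $\alpha \in I$.
Let $\cC \subset \KK(Z_1)$ consist of the functions regular on some nonempty $L_1$-stable open set.
Its highest weight vectors span $\cC^+ = \bigoplus_{\lambda_\alpha \ge 0} \cR_\lambda$.
Hence $\cC$ is a finitely generated $k$-algebra, with fraction field~$\KK(Z_1)$.
If $\cC$ is smooth over~$k$, then $\eta_0|_k$ extends to~$\cC$, and the Reynolds operator makes the extension invariant.

Suppose that $\cC$ is not smooth.
Let $z \in \cC^+$ be homogeneous with the least positive value $l$ of~$\lambda_\alpha$, and let $\cC_{\ge n}$ be the sum of the isotypic components of $\cC$ with $\lambda_\alpha \ge nl$.
The nonzero homogeneous ideals of $\cC^+$ are the~$(z^n)$, so every nonzero $L_1$-stable ideal of $\cC$ is some~$\cC_{\ge n}$.
The radical ideal $\mathfrak m$ of the singular locus is thus~$\cC_{\ge 1}$.
Its powers strictly decrease and $z^n \in \mathfrak m^n$, so $\mathfrak m^n = \cC_{\ge n}$.
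By~\eqref{eq_weight}, every nonzero $\sigma \in M \cap \NN\Pi_\cF$ has $\sigma_\alpha > 0$.
It follows that the product of two simple submodules of $\cC$ is their Cartan product.
Choose nonzero $r_\lambda \in \cR_\lambda$ with $r_\lambda r_{\lambda'} = r_{\lambda + \lambda'}$.
The simple submodules generated by the $r_\lambda \in \cC^+$ then span a $\KK$-subalgebra $\cC'$ with $\cC = k \otimes \cC'$, and we extend $\eta_0|_k$ by zero to~$\cC'$.
\end{proof}

\section{}

We now remove poles by successive approximation.
Put $J_0 = \NN\Pi \setminus \NN\Pi_\mu$.

\begin{definition}
Let $J \subset J_0$ be an upper set.
A field $\xi \in \cV_\mu$ is \textit{$J$-regular} if

(R1) for each $E \in \cD^B$ there is $\xi_E \in \cV_\mu$, regular along~$E$, with $\xi - \xi_E \in \cV_\mu(J)$;

(R2) for each $\alpha \in \Pi$, all degrees of $d_\alpha\xi$ lie in $\mu - J$.
\end{definition}

For given~$\alpha$, condition (R2) is either void or says that $d_\alpha\xi$ lies in the space attached to the upper set $\{\beta \in \NN\Pi \mid \beta + a_\alpha\alpha \in J\}$.
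So it does not depend on the chart.
By Lemma~\ref{lem_top}(a), $J$-regularity depends only on the coset $\xi + \cV_\mu(J)$.
If $J \cap \Omega = \varnothing$, then a $J$-regular field has no poles and, as $X$ is normal, preserves~$A$.

\begin{proposition} \label{prop_step}
Let $\xi$ be $J$-regular, let $\gamma$ be minimal in~$J$, and put $J' = J \setminus \{\gamma\}$, $\lambda = \mu - \gamma$.
Let $b_E \in \cR_\lambda$ be the coefficient of $\delta_\gamma$ in $\xi - \xi_E$ \textup(zero if $\gamma \notin \Omega_\mu$\textup).
In the case where $\gamma$ is an admissible root, assume that
\begin{equation} \label{eq_Cousin}
\text{some } t \in \cR_\lambda \text{ has } \ord_E(t - b_E) \ge 0 \text{ for all nonrigid } E.
\end{equation}
Then $\xi + \cV_\mu(J)$ contains a $J'$-regular field.
\end{proposition}

\begin{proof}
We may assume $\lambda \in M$.
Let $o_\alpha$ be the component of degree $\lambda$ of $d_\alpha\xi$, and put $\beta = \gamma - a_\alpha\alpha$.
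If $\beta \in \Omega$, then $o_\alpha = c_\alpha\delta_\beta$ with $c_\alpha$ independent of the chart.
If $\beta = 0$, then $o_\alpha = (d_\alpha\xi)|_\cR$.
Otherwise $o_\alpha = 0$.
By Lemma~\ref{lem_top}(a), the component of degree $\lambda$ of $d_\alpha\xi_E$ is $o_\alpha - d_\alpha^0(b_E\delta_\gamma)$.
This yields two facts.

(F1) If $\cD(\alpha) = \{E\}$, then $o_\alpha = d_\alpha^0(b_E\delta_\gamma)$.

(F2) In a chart meeting~$E$, the field $o_\alpha - d_\alpha^0(b_E\delta_\gamma)$ is regular along~$E$.

\smallskip
We claim that $o_\alpha = 0$ unless $\gamma \in \Omega_\mu$ and $\alpha$ obstructs~$\gamma$.
For $\alpha \in \Pi^0$ this follows from Lemma~\ref{lem_reg} and for $\alpha \in \Pi^1$ from~(F1).
Suppose that it fails for some $\alpha \in \Pi^2$.

If $\beta \in \Omega$, then by (F2) the function $c_\alpha \ne 0$ has no poles in $\cD(\alpha)$.
So $\lambda_\alpha \ge 0$ and $\beta_\alpha < -a_\alpha$, whence $e_\alpha^{a_\alpha}e_\beta \ne 0$.
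As $\alpha \perp \Pi^0$, this is a highest weight vector for~$L$.
Thus $\gamma \in \Omega_\mu$ and $\alpha$ obstructs~$\gamma$, a contradiction.

If $\beta = 0$, then $a_\alpha \ge 2$ because $\gamma \in J_0$, so $\alpha \notin J$.
Let $f \in A^U$ be homogeneous and let $W$ be the $P_\alpha$-module it generates.
Then $\mathfrak u_J$ annihilates~$W$.
By~(R1), $\xi$ maps $W$ to the rational $P_\alpha$-module $W'$ of functions regular on some nonempty $P_\alpha$-stable open set.
The vector $\xi|_W \in \Hom(W, W')$ is $B$-semiinvariant of weight~$\mu$, hence killed by~$d_\alpha$.
So $o_\alpha(f) = 0$ for all~$f$, again a contradiction.
The claim is proved.

\smallskip
If $\gamma \notin \Omega_\mu$, the claim shows that $\xi$ itself is $J'$-regular.
If $\gamma$ is admissible, take $t$ from~\eqref{eq_Cousin}.
In the remaining case, for each $\alpha$ obstructing $\gamma$ we have $\gamma - a_\alpha\alpha \in \Delta_u$, since $\gamma \in J_0$.
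So $o_\alpha = d_\alpha^0(t_\alpha\delta_\gamma)$ for a unique $t_\alpha \in \cR_\lambda$.
Given two obstructing roots $\alpha, \alpha'$, take $u$ from Lemma~\ref{lem_roots}(c).
Computing the component of degree $\lambda$ of $u\xi$ in two ways by Lemma~\ref{lem_top}(a), we get $u^0(t_\alpha\delta_\gamma) = u^0(t_{\alpha'}\delta_\gamma)$.
Hence $t_\alpha = t_{\alpha'}$ by Lemma~\ref{lem_top}(b).
Let $t$ be the common value; by (F2) it has the property in~\eqref{eq_Cousin}.

In both cases $\xi - t\delta_\gamma$ satisfies (R2) for~$J'$.
For (R1) we must add to $\xi_E$, if $b_E \ne t$, a field regular along $E$ whose only leading term is $(b_E - t)\delta_\gamma$.
For nonrigid~$E$, this term itself, taken in a chart meeting~$E$, is such a field.
For rigid~$E$, (F1) shows that no root moving $E$ obstructs~$\gamma$, and Proposition~\ref{prop_rigid}(a) applies.
\end{proof}

Deleting the elements of $J$ in order of height, we reach $J \cap \Omega = \varnothing$ in finitely many steps.
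Thus a $J$-regular field is congruent modulo $\cV_\mu(J)$ to a derivation of~$A$, provided that \eqref{eq_Cousin} can be met at each admissible root.
For fields of fiber type this will follow from the next lemma.

\begin{lemma} \label{lem_rep}
Let $\cF \subset \cD^B$ be a finite set containing all rigid divisors, and let $\xi$ be $J$-regular.
If $\xi|_\cR$ extends to some $\xi' \in \cV_\mu$ without poles outside~$\cF$, then $\xi'$ can be chosen in $\xi + \cV_\mu(J)$.
\end{lemma}

\begin{proof}
Suppose that $\xi - \xi'$ has a nonzero term $c\delta_\beta$ with $\beta \notin J$, and take such a $\beta$ of least height.
For $E \notin \cF$, this is a leading term of $\xi_E - \xi'$, so $c$ is regular along~$E$.
Let $\alpha \in \Pi_\cF$.
Then $d_\alpha\xi' = 0$, so by (R2) and Lemma~\ref{lem_top}(a) the root $\alpha$ does not obstruct~$\beta$.
Since $\alpha \notin \Pi^1$ and $(\mu - \beta)_\alpha \ge 0$, Lemma~\ref{lem_roots}(b) gives $d_\alpha e_\beta = 0$.
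Add to $\xi'$ the field from Lemma~\ref{lem_PRV} and repeat.
\end{proof}

\section{}

We are ready to describe the LNDs of fiber type.
Let $\cR^\circ_\lambda \subset \cR_\lambda$ consist of the functions with poles along rigid divisors only.

\begin{theorem} \label{thm_vert}
Let $\beta \in \Omega_\mu$ and $0 \ne c \in \cR_{\mu - \beta}$.
Then $c\delta_\beta$ is a leading term of a vertical LND of $A$ of weight $\mu$ if and only if $\beta$ is admissible and $c \in \cR^\circ_{\mu-\beta}$.
In this case the LND can be chosen with no other leading term.
Consequently, the vertical LNDs of weight $\mu$ form a vector space isomorphic to $\bigoplus_\beta \cR^\circ_{\mu-\beta}$, where $\beta$ runs over the admissible roots.
\end{theorem}

\begin{proof}
Let $c\delta_\beta$ be a leading term of a regular field~$\xi$.
Then $c$ is regular on every chart.
Also $d_\alpha\xi = 0$, and hence $d_\alpha^0(c\delta_\beta) = 0$, for all~$\alpha$.
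This proves necessity.

Conversely, put $J = \{\gamma \mid \gamma > \beta\}$.
Then $J \subset J_0$ by Lemma~\ref{lem_roots}(a).
The field $c\delta_\beta$ satisfies (R2) by Lemma~\ref{lem_top}(a).
It satisfies~(R1): for nonrigid $E$ use a chart meeting~$E$, and for rigid $E$ use Proposition~\ref{prop_rigid}(a).
At each step of the approximation, Lemma~\ref{lem_rep} with $\xi' = 0$ lets us assume that the current field has poles along rigid divisors only.
Then \eqref{eq_Cousin} holds with $\xi_E = \xi$ and $t = 0$.
The resulting derivation of $A$ is an LND by Lemma~\ref{lem_LND}.
\end{proof}

\section{}

Two $B$-semiinvariant derivations of the same weight that agree on $A^U$ differ by a vertical LND.
So it remains to find which nonzero homogeneous LNDs of $A^U$ lift to~$A$, and we assume $\mu \in M$.
Let $Q = L_\mu Q_u \supset P$ be the parabolic subgroup corresponding to~$\Pi_\mu$.
We say that a derivation of $\KK(X)^{Q_u}$ \textit{has no pole along} $E$ if it preserves $\mathcal O_{X,E} \cap \KK(X)^{Q_u}$.

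\begin{lemma} \label{lem_start}
Let $\widetilde\eta$ be a $Q$-semiinvariant derivation of $\KK(X)^{Q_u}$ of weight $\mu$ with no poles along nonrigid divisors.
Then $\widetilde\eta$ extends to a $J_0$-regular field.
\end{lemma}

\begin{proof}
Let $Z' \subset X$ be a $(B \cap L_\mu)$-stable subvariety such that $Q_u \times Z' \to X$ is an open embedding.
Extending $\widetilde\eta$ by zero to $\KK[Q_u]$ gives a field $\xi_{Z'} \in \cV_\mu$.
Any two such fields are congruent modulo $\cV_\mu(J_0)$; let $\xi$ be one of them.
For $\alpha \notin \Pi_\mu$ condition (R2) is void, and for $\alpha \in \Pi_\mu$ it holds since $d_\alpha\xi$ kills~$\KK(X)^{Q_u}$.

We check~(R1).
If $E$ meets a chart~$P_uZ$, take $\xi_E = \xi_{Z'}$ with $Z' = (P_u \cap L_\mu)Z$.
Let $E$ be rigid, with $I$ and $\cF$ as in the proof of Proposition~\ref{prop_rigid}.
By~\eqref{eq_weight}, either $I \subset \Pi_\mu$ or $I \cap \Pi_\mu = \varnothing$.
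In the first case take $Z' = (U_\cF \cap L_\mu)Z_\cF$; then $\xi_{Z'}$ is $L_\cF$-semiinvariant and so regular along $E$ by Lemma~\ref{lem_reg}.
In the second case take the extension of $\widetilde\eta|_\cR$ from Proposition~\ref{prop_rigid}(b).
No root in $I$ obstructs a root in~$\NN\Pi_\mu$, so Proposition~\ref{prop_rigid}(a) lets us adjust its coefficients at these roots one by one.
\end{proof}

A divisor $D \in \cD^B$ is \textit{central} if $\ord_D$ vanishes on $\cR_0 \setminus \{0\}$.
It then defines $\varkappa(D) \in \Hom(M, \ZZ)$ by $\langle \varkappa(D), \lambda \rangle = \ord_D(r)$ for $0 \ne r \in \cR_\lambda$.
Let $A = \bigoplus A_\lambda$ be the isotypic decomposition, and let $\Sigma \subset M \cap \NN\Pi$ be the set of all $\lambda + \lambda' - \nu$ such that $A_\lambda A_{\lambda'}$ has nonzero projection to~$A_\nu$.

\begin{theorem} \label{thm_hor}
A nonzero derivation $\eta$ of $\cR$ of dominant degree $\mu$ is induced by a $B$-semiinvariant LND of $A$ of fiber type if and only if
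\[
\eta(r) = \langle \varkappa(D), \lambda \rangle\, \varphi r \qquad (r \in \cR_\lambda)
\]
for a central divisor $D$ and a function $\varphi \in \cR_\mu$ such that

\textup{(i)} the polar divisor of $\varphi$ equals~$D$;

\textup{(ii)} $\langle \varkappa(D), \sigma \rangle \ge 0$ for all $\sigma \in \Sigma \cap \NN\Pi_\mu$.

\noindent The corresponding $B$-root subgroups do not preserve~$D$.
\end{theorem}

\begin{proof}
\emph{Necessity.}
Let $\xi$ be the LND.
As $\eta$ is $\cR_0$-linear, it multiplies $\cR_\lambda$ by $\ell(\lambda)$ for an additive map $\ell \colon M \to \cR_\mu$.
Put $\varphi = -\ell(\mu)$.
For $f \in A^U$ of weight $\lambda$ we have $\eta^n f = f\prod_{j=0}^{n-1}(\ell(\lambda) - j\varphi)$.
So $\ell(\lambda) = \langle \rho, \lambda \rangle\varphi$, where $\rho \in \Hom(M, \ZZ)$ is nonnegative on the weights of $A^U$ and $\langle \rho, \mu \rangle = -1$.
In particular, $\varphi$ has a pole along some~$D$.
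Since $\xi(1/\varphi) = 1$, the pole is simple and $\xi$ is not tangent to~$D$.
If $r \in \cR_\lambda$ has order $n$ along~$D$, then $\xi(r\varphi^n) = (\langle \rho, \lambda \rangle - n)r\varphi^{n+1}$ must be regular along~$D$, so $n = \langle \rho, \lambda \rangle$.
Thus every pole $D$ of $\varphi$ is central with $\varkappa(D) = \rho$.
If the weight $\lambda$ of $f$ is strictly dominant, then so is that of $f\varphi^{\langle \rho, \lambda \rangle} \in A^U$, and the chart defined by this function meets all poles of~$\varphi$.
Distinct divisors meeting a chart are distinguished by homogeneous elements of~$\KK[Z]$, which proves~(i).

Since $\xi$ is $Q$-semiinvariant, for every nonzero $a \in A_\lambda^{Q_u}$ the largest $n$ with $\xi^n a \ne 0$ equals $\langle \rho, \lambda \rangle$.
If $\lambda + \lambda' - \nu \in \NN\Pi_\mu$, then every vector of weight $\nu$ in $A_\lambda A_{\lambda'}$ lies in $A_\lambda^{Q_u}A_{\lambda'}^{Q_u}$.
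The Leibniz rule now gives~(ii).

\smallskip
\emph{Sufficiency.}
Put $\rho = \varkappa(D)$.
By~(i), $\eta$ is an LND of~$A^U$, so by Lemma~\ref{lem_LND} we need only extend it to a regular field in~$\cV_\mu$.
As $\mu$ is dominant, $D$ is not rigid.
Fix a chart of the form $X_\cF$ meeting~$D$.

\emph{Step 1: a valuation.}
Choose a cocharacter $\chi$ of $T$ that vanishes on $\Pi_\mu$ and is positive on $\Pi \setminus \Pi_\mu$.
For $\lambda \in M$ put $\tau(\lambda) = (\langle \chi, \lambda \rangle, \langle \rho, \lambda \rangle) \in \ZZ^2$, ordered lexicographically.
By~(ii), $\tau \ge 0$ on~$\Sigma$, so $\tau$ defines a $G$-stable algebra filtration of~$A$.
The associated graded algebra is a domain because its algebra of $U$-invariants is \cite[Thm.~D.5]{Tim}.
We get a $G$-invariant valuation $v$ of $\KK(X)$ equal to $-\tau(\lambda)$ on $\cR_\lambda \setminus \{0\}$.
Elements of $\mathfrak g$ do not decrease~$v$.

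For $E \in \cD^B$, the map $g \mapsto v(gs_E/s_E)$ is a homomorphism $G \to \ZZ^2$.
It takes finitely many values, so it is zero.
Therefore $v(xs_E/s_E) \ge 0$ for all $x \in \mathfrak g$.
By Lemma~\ref{lem_w} this gives $\tau \ge 0$ on~$\Pi^2$, and by \S\,\ref{S_charts} it gives $v \ge 0$ on~$\KK[P_u]$.
The elements of $\KK[P_u] \otimes \cR$ with $v \ge -\tau(\lambda)$ thus form a $B$-stable $\KK[P_u]$-submodule.
Any such submodule is generated by its homogeneous elements lying in~$\cR$, so this one equals $\bigoplus_{\tau(\nu) \le \tau(\lambda)} \KK[P_u] \otimes \cR_\nu$.
As it is $\mathfrak g$-stable, we have $\tau(\sigma) \ge 0$ whenever $-\sigma$ is a degree of some~$y_\alpha$.

\emph{Step 2: semiinvariance.}
Extend $\eta$ by zero to~$\KK[P_u]$; this field is regular along~$D$.
Let $\widetilde\eta$ be its restriction to~$\KK(X)^{Q_u}$.
For $\alpha \in \Pi_\mu$, the field $\zeta = [y_\alpha, \eta] \in \cV_{\mu - \alpha}$ is regular along~$D$.
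By Step~1, each degree $\mu - \sigma$ of $\zeta$ with $\sigma \in \NN\Pi_\mu$ satisfies $\langle \rho, \mu - \sigma \rangle \le -1$.
Hence $\zeta$ involves no $\delta_\beta$ with $\beta \in \NN\Pi_\mu$, and it kills $\cR_\lambda$ whenever $\langle \rho, \lambda \rangle = 0$.
It also kills~$1/\varphi$.
Indeed, if $\alpha$ moves~$D$, then $\langle \rho, \alpha \rangle = 1$ by Lemma~\ref{lem_w}, whereas $\zeta(1/\varphi) \in \cR_{-\alpha}$ is regular along~$D$.
Otherwise $y_\alpha\varphi = 0$ by Lemma~\ref{lem_reg}, and $\eta(1/\varphi) = 1$.
So $\zeta$ kills~$\cR$, and therefore~$\KK(X)^{Q_u}$.
Thus $\widetilde\eta$ is $Q$-semiinvariant.

\emph{Step 3: absence of poles.}
Let $E \ne D$ be nonrigid.
Suppose that some $\alpha \in \Pi_\mu$ moves~$E$.
On the quotient by $Q_u$ of a chart meeting~$E$, the field $y_\alpha$ is not tangent to the image of $E$ and commutes with~$\widetilde\eta$.
So $\widetilde\eta$ has no pole along~$E$.
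Otherwise $E$ is $Q$-stable.
Then $\{a \in A^{Q_u} \mid \ord_E(a) \ge n\}$ is an $L_\mu$-module generated by elements of~$A^U$, so $\widetilde\eta$ preserves it by~(i).
As $\KK(X)^{Q_u}$ is the fraction field of~$A^{Q_u}$, again there is no pole.
By Lemma~\ref{lem_start}, $\widetilde\eta$ extends to a $J_0$-regular field.

\emph{Step 4: condition~\eqref{eq_Cousin}.}
Let $\cF'$ consist of $D$ and the rigid divisors.
Choose $x \in \mathfrak t$ that induces $\rho$ on $M$ and is annihilated by~$\Pi^0$.
If $\alpha \in \Pi^2 \cap \Pi_\mu$ does not move~$D$, then $\langle \rho, \alpha \rangle \le 0$ by Lemma~\ref{lem_w} and $\langle \rho, \alpha \rangle \ge 0$ by Step~1.
Hence $d_\alpha x = 0$ for all $\alpha \in \Pi_{\cF'}$, and by Lemma~\ref{lem_PRV} the derivation $\eta$ extends to a field without poles outside~$\cF'$.
By Lemma~\ref{lem_rep}, in Proposition~\ref{prop_step} we may then always assume that $\xi_E = \xi$ for all $E \notin \cF'$.

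Let $\gamma$ be admissible and $\lambda = \mu - \gamma$.
If $b_D$ is regular along~$D$, take $t = 0$.
Otherwise $\langle \rho, \lambda \rangle < 0$, and we take $t = b_D$.
In any chart meeting~$D$, the field $\xi_D$ does not involve~$\delta_\gamma$, so $t$ is a coefficient of~$\xi$.
Hence $t$ is regular along every $E \notin \cF'$ that shares a chart with~$D$.
For any other $E \notin \cF'$ we have $\cD(\alpha) = \{D, E\}$ for some~$\alpha$.
Then $\ord_E(t) = \lambda_\alpha - \ord_D(t) \ge \lambda_\alpha + 1 \ge 0$ by Lemmas~\ref{lem_w} and~\ref{lem_roots}(b).
\end{proof}

\section{}

We turn to derivations that may act nontrivially on~$\KK(X)^B$.

\begin{theorem} \label{thm_gen}
Suppose that $X$ is $\QQ$-factorial and has rational singularities \textup(for example, $X$ is smooth\textup).
A nonzero homogeneous derivation $\eta$ of $A^U$ of dominant degree $\mu$ lifts to a $B$-semiinvariant derivation of $A$ if and only if it extends to a $Q$-semiinvariant derivation $\widetilde\eta$ of $\KK(X)^{Q_u}$ with no poles along nonrigid divisors.
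The lifts are locally nilpotent if and only if $\eta$ is.
\end{theorem}

\begin{proof}
Necessity is clear, since a lift is $Q$-semiinvariant.
By Lemmas~\ref{lem_LND} and~\ref{lem_start}, it remains to verify \eqref{eq_Cousin} for an admissible~$\gamma$.
For a chart~$W$, let $t_W \in \cR_\lambda$ be the coefficient of $\delta_\gamma$ in~$\xi$.
Then $t_W - b_E$ is regular along $E$ whenever $E$ meets~$W$, so $t_W - t_{W'}$ is regular on $W \cap W'$.
We must show that this cocycle is a coboundary on a family of charts meeting all nonrigid divisors.

Take $f \in A^U$ of strictly dominant weight.
Let $E_1, \dots, E_n \in \cD^B$ be distinct divisors that include all zeros of $f$ and two members of $\cD(\alpha)$ for each $\alpha \in \Pi^2$.
Choose $N > 0$ such that all $NE_i$ are Cartier, and let $\widehat X \to X$ be the $G$-equivariant $\GG_m^n$-torsor given by the bundles $\mathcal O(NE_i)$.
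It is affine with rational singularities, so $S = \KK[\widehat X]^U$ has rational singularities \cite[Thm.~D.5]{Tim} and is Cohen--Macaulay.
Let $s_i \in S$ be the canonical section of $\mathcal O(NE_i)$.
Each $(T \times \GG_m^n)$-homogeneous $g \in S$ whose $T$-weight $\nu$ has $\nu_\alpha > 0$ for all $\alpha \notin \Pi^0$ defines a chart in~$X$, and $\widehat X_g \simeq P_u \times \Spec S_g$.
Every nonrigid divisor meets one of these charts: take $g = f$ or $g = \prod_{j \ne i}s_j$.
So it suffices to prove that $H^1(Y, \mathcal O)$ has no vectors of $T$-weight~$\lambda$, where $Y = \bigcup_g \Spec S_g$.

The complement of $Y$ in $\Spec S$ is the union of the zero sets of the prime ideals $\mathfrak q_\alpha = \bigoplus_{\nu_\alpha > 0}S_\nu$, $\alpha \notin \Pi^0$.
If $\cD(\alpha) = \{E_i\}$, then $\mathfrak q_\alpha$ is the radical of~$(s_i)$.
If $\alpha \in \Pi^2$, then $\mathfrak q_\alpha$ contains a regular sequence $s_i, s_j$.
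Thus $Y$ is the complement of a closed set of codimension $\ge 2$ in a principal open subset of $\Spec S$.
As $S$ is Cohen--Macaulay, $H^1(Y, \mathcal O)$ embeds in the sum of the local cohomology modules $H^2_{\mathfrak q_\alpha}(S_{\mathfrak q_\alpha})$ over those $\alpha \in \Pi^2$ for which $\mathfrak q_\alpha$ has height~$2$.

Fix such an~$\alpha$.
Take a nonzero homogeneous top-degree form of $T$-weight $\nu$ on the regular locus of $\Spec S$.
Its product with the invariant volume form of $P_u$ is a $B$-semiinvariant rational top-degree form on $\widehat X$ of weight $\nu - \sum_{\beta \in \Delta_u}\beta$.
Its poles lie over rigid divisors, which $\alpha$ does not move.
Since $\alpha \perp \Pi^0$, Lemma~\ref{lem_reg} gives $\nu_\alpha \ge 2$.
Now grade $S$ by $\nu_\alpha$ and invert the nonzero elements of degree~$0$.
We get a two-dimensional graded algebra over a field whose canonical module lives in degrees $\ge 2$.
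By graded local duality, $H^2_{\mathfrak q_\alpha}(S_{\mathfrak q_\alpha})$ lives in degrees $\le -2$.
But $\lambda_\alpha \ge -1$ by Lemma~\ref{lem_roots}(b).
\end{proof}

\begin{remark} \label{rem_explicit}
The only candidate for $\widetilde\eta$ is the linear map of $A^{Q_u}$ given by $ga \mapsto \mu(g)^{-1}g\eta(a)$ for $g \in L_\mu$, $a \in A^U$; the condition is that it be a derivation without poles.
If $\mu$ is strictly dominant, then $A^{Q_u} = A^U$ and $\widetilde\eta = \eta$.
If $A$ is factorial, then there are never any poles, since each element of $\KK(X)^{Q_u}$ is a ratio of coprime elements of~$A^{Q_u}$.
\end{remark}

\section{}

The hypothesis of Theorem~\ref{thm_gen} cannot be omitted, even for LNDs.
We do not know whether rational singularities alone would suffice.

\begin{proposition} \label{prop_example}
Let $\KK = \mathbb C$ and $G = \mathrm{PGL}_2 \times \GG_m^2$.
There are a normal affine $G$-variety $X$ and a homogeneous LND $\eta$ of $A^U$ of strictly dominant degree that has no poles but does not lift to a $B$-semiinvariant derivation of~$A$.
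\end{proposition}

\begin{proof}
We use the Hecke correspondence of~\cite{NR}.
Let $C$ be a smooth projective curve of genus $g \ge 3$ with canonical bundle~$\omega$.
Let $\mathcal N$ be the moduli space of stable rank~$2$ bundles on $C$ with trivial determinant.
Its theta bundle $\Theta$ is ample and effective, and $K_{\mathcal N} = -4\Theta$; see~\cite{DN}.
Let $\mathcal M$ be the smooth projective variety of pairs $(p, V')$, where $p \in C$ and $V'$ is a stable rank~$2$ bundle with determinant~$\mathcal O(p)$.
Let $q \colon H \to \mathcal M$ be the $\mathbb P^1$-bundle of subsheaves $V \subset V'$ of colength one at~$p$.
Each $V$ is semistable, and $\Theta$ pulls back to a semiample bundle on~$H$.
The open set $H^\circ$ where $V$ is stable has complement of codimension $g - 1 \ge 2$, and it is the $\mathbb P^1$-bundle of lines $l \subset V_p$ over $C \times \mathcal N$.

Let $\mathcal T = \Hom(l, V_p/l)$ be the relative tangent bundle of $H^\circ \to C \times \mathcal N$, extended to~$H$.
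The relative tangent bundle of $q$ is $\Hom(V_p/l, l) \otimes T_pC$, that is, $-\mathcal T - \omega$ in additive notation.
Computing $K_{H/C}$ in two ways gives $-q^*K_{\mathcal M/C} = 4\Theta + 2\mathcal T + \omega$.
This bundle is semiample, because $\mathcal M \to C$ becomes a constant family of Fano varieties after a finite \'etale base change.
We also see that $k\Theta + m\mathcal T + d\omega$ has degree $k - 2m$ on the fibers of~$q$.
So its space of sections $R_{k,m,d}$ vanishes unless $0 \le 2m \le k$.

Let $X^\circ \to C \times \mathcal N$ be the $G$-torsor defined by $H^\circ$, $\Theta$, and~$\omega$.
Then $\KK[X^\circ]^U = \bigoplus R_{k,m,d}$.
Let $A \subset \KK[X^\circ]$ be the sum of the isotypic components with $m \le 2d$; it is a subalgebra.
The cone $0 \le 2m \le k$, $m \le 2d$ is spanned by the semiample bundles $\Theta$, $\omega$, and $4\Theta + 2\mathcal T + \omega$.
Hence $A^U$ is normal and finitely generated, and so is~$A$ \cite[Thm.~D.5]{Tim}.
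Put $X = \Spec A$.
Inverting elements of $R_{k,0,d}$ with $k, d > 0$ shows that $X^\circ$ is open in~$X$.

Fix a nonzero section $\vartheta$ of~$\Theta$.
For $s \in R_{k,m,d}$ and $n = k - 2m$, put
\[
\eta(s) = \vartheta^{n+1}\,\mathrm d_q(s/\vartheta^n) \in R_{k+1,m+1,d+1},
\]
where $\mathrm d_q$ is the differential along the fibers of~$q$.
This is a derivation of $A^U$ of strictly dominant degree.
It lowers $n$ by one, so it is an LND.
It is regular on $X^\circ/U$.
The divisors in $X \setminus X^\circ$ are $G$-stable and meet charts $X_f^{\reg}$, so $\eta$ has no poles along them either.

Suppose that $\eta$ lifts.
The lift gives a section of $\mathcal A \otimes \ad \otimes \Theta \otimes \omega$ over $C \times \mathcal N$, where $\mathcal A$ and $\ad$ are the Atiyah algebroid and the adjoint bundle of the $\mathrm{PGL}_2$-torsor.
Its image in $T_{C \times \mathcal N} \otimes \ad \otimes \Theta \otimes \omega$ is $\vartheta$ times the section describing the tangents to the fibers of~$q$.
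Restrict to $C \times \{V\}$ with $\vartheta(V) \ne 0$.
There the tangents are given by the connecting maps
\[
\Hom(V_p/l, l) \otimes T_pC \subset (\ad V)(p)|_p \longrightarrow H^1(C, \ad V) = T_V\mathcal N,
\]
which are Serre dual to evaluation at~$p$.
So the image is a nonzero multiple of $\sum x_i \otimes \Phi_i$, where $\{x_i\}$ and $\{\Phi_i\}$ are dual bases of $H^1(C, \ad V)$ and $H^0(C, \ad V \otimes \omega)$.
The connecting map of the Atiyah sequence is the Kodaira--Spencer identification on~$T_V\mathcal N$.
Therefore $\sum x_i \cup \Phi_i = 0$ in $H^1(C, \ad V \otimes \ad V \otimes \omega)$.
But the trace form sends this class to $3g - 3 \ne 0$ in $H^1(C, \omega) = \mathbb C$.
\end{proof}

\section{}

We finish with some applications.
The first extends \cite[Cor.~3]{AZ1} to all normal affine $G$-varieties.

\begin{corollary}
For every central $G$-stable prime divisor $D \subset X$ there is a $B$-root subgroup of fiber type that does not preserve~$D$.
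\end{corollary}

\begin{proof}
The $G$-module $H^0(X, \mathcal O(D))$ is larger than~$A$, so it contains a highest weight vector $\varphi \notin A$.
Multiplying $\varphi$ by a function $f$ as in \S\,\ref{S_charts}, we make its weight $\mu$ strictly dominant.
Then $M \cap \NN\Pi_\mu = \{0\}$, and Theorem~\ref{thm_hor} applies.
\end{proof}

Theorem~\ref{thm_gen} and Remark~\ref{rem_explicit} give the following.

\begin{corollary}
If $X$ is factorial with rational singularities, for instance a $G$-module, then every $T$-root subgroup on $X/\!\!/U$ of strictly dominant weight lifts to a $B$-root subgroup on~$X$.
\end{corollary}

Now let $X$ be spherical.
Then all $D \in \cD^B$ are central, and the nonrigid ones are the $G$-stable divisors and the colors of type~$(T)$.
The set $\Sigma$ spans the same cone as the spherical roots.
For dominant~$\mu$, let $\Omega_\mu^+$ be the set of admissible $\beta \in \Omega_\mu$ with $\langle \varkappa(D), \mu - \beta \rangle \ge 0$ for all nonrigid~$D$.
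Put $\varepsilon(\mu) = 1$ if $\mu \in M$ and there is $D \in \cD^B$ such that $\langle \varkappa(D), \mu \rangle = -1$, $\langle \varkappa(D'), \mu \rangle \ge 0$ for all $D' \ne D$, and $\langle \varkappa(D), \sigma \rangle \ge 0$ for all spherical roots $\sigma \perp \mu$.
Otherwise put $\varepsilon(\mu) = 0$.
Theorems~\ref{thm_vert} and~\ref{thm_hor} now read as follows.

\begin{corollary}
For spherical $X$ and dominant~$\mu$, the $B$-semiinvariant LNDs of $A$ of weight $\mu$ form a vector space of dimension $|\Omega_\mu^+| + \varepsilon(\mu)$.
\end{corollary}

Finally, we give the sharp form of \cite[Thm.~4]{AZ1}.
As there, let $\cF$ consist of all colors, or of all colors but one of type~$(T)$.
Let $\mathcal E$ be the cone spanned by the $\varkappa(D)$ with $D \notin \cF$, and let $\Omega_\mu^0$ be the set of $\beta \in \Omega_\mu$ such that $\mu - \beta$ is nonnegative on~$\mathcal E$.
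Recall that $\mu \in M$ is a \textit{Demazure root} of $\mathcal E$ if it equals $-1$ on the primitive generator of one ray of $\mathcal E$ and is nonnegative on the other rays.

\begin{corollary}
Let $\mu$ be dominant.
All $B$-semiinvariant LNDs of weight $\mu$ on $\KK[X_\cF]$ preserve $\KK[X]$ if and only if $\Omega_\mu^0 = \Omega_\mu^+$ and, in the case where $\mu$ is a Demazure root of~$\mathcal E$, also $\varepsilon(\mu) = 1$.
\end{corollary}

\begin{proof}
By \cite[Thms.~2,~3]{AZ1}, these LNDs are spanned by $|\Omega_\mu^0|$ independent vertical ones and, if $\mu$ is a Demazure root, one toric LND~$\partial$.
By Theorem~\ref{thm_vert}, the vertical ones preserving $\KK[X]$ form a subspace of dimension~$|\Omega_\mu^+|$.
If $\partial$ preserves~$\KK[X]$, then $\varepsilon(\mu) = 1$ by Theorem~\ref{thm_hor}.
Conversely, if $\varepsilon(\mu) = 1$, then the ray of $\mathcal E$ on which $\mu$ is negative is generated by~$\varkappa(D)$, so $\partial$ differs from an LND of $\KK[X]$ by a vertical one.
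\end{proof}

\begin{remark}
Let $r = 1$ if $\Delta$ is simply laced, $r = 3$ if it has a component of type~$\mathsf G_2$, and $r = 2$ otherwise.
If $\mu_\alpha \ge r$ for all $\alpha \notin \Pi^0$, then every root in $\Omega_\mu$ is admissible and the condition on spherical roots is void.
In this range, the inequalities for the colors of type $(T)$ are all that remains to be checked.
\end{remark}

\let\section\plainsection

\end{document}
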